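\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,esint}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\mub}{\mu_\beta}
\newcommand{\mui}{\mu_\infty}
\newcommand{\cP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Thermal approximation for arbitrary droplets]{Sharp thermal approximation of the equilibrium measure for arbitrary droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the thermal equilibrium measure of a Coulomb gas approaches the equilibrium measure as the inverse temperature $\beta$ tends to infinity, with no assumption on the free boundary. If the confining potential has a H\"older continuous Laplacian, the uniform error on the Coulomb potentials has exact order $1/\beta$, $(\log\log\beta)/\beta$ or $(\log\beta)/\beta$, according to whether the least rank of a singular point of the obstacle problem is at least three, equal to two, or at most one. For $C^2$ confinement, the rate $1/\beta$, proved by Armstrong and Serfaty for $C^{1,1}$ droplets, holds if and only if no singular point has rank at most two. In the absence of singular points we also obtain the asymptotics of the density uniformly in space, boundary layer included.
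\end{abstract}
\maketitle

\section{Introduction}
\subsection{Setting of the problem}
The particles of a Coulomb gas in $\R^d$, $d\ge2$, are confined by a potential $V$ and repel one another through the kernel $g(x)=-\log|x|$ if $d=2$, $g(x)=|x|^{2-d}$ if $d\ge3$. We write $-\Delta g=c_d\delta_0$ and $h^\mu=g*\mu$. In the mean-field description, their distribution at inverse temperature $\beta$ is the \emph{thermal equilibrium measure} $\mub$, the probability density minimizing
\[
\frac12\int h^\mu\,d\mu+\int V\,d\mu+\frac1\beta\int\mu\log\mu .
\]
Dropping the entropy gives the \emph{equilibrium measure} $\mui$, whose support $\Sigma$ is the \emph{droplet}. There are constants $c_\beta,c_\infty$ such that
\[
h^{\mub}+V+\tfrac1\beta\log\mub=c_\beta,\qquad
\zeta:=h^{\mui}+V-c_\infty\ge0,\qquad \zeta=0\ \text{ on }\Sigma .
\]
The function $\zeta$ solves an obstacle problem with contact set $K:=\{\zeta=0\}$. We are interested in the size of
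\begin{equation}\label{defw}
w_\beta:=\beta\,(h^{\mub}-c_\beta-h^{\mui}+c_\infty),\qquad M_\beta:=\|w_\beta\|_{L^\infty(\R^d)} .
\end{equation}
These quantities also control the density, because $\mub=\exp(-\beta\zeta-w_\beta)$.

Berman \cite{Be} proved the analogue of $M_\beta\le C\log\beta$ for smooth data on compact K\"ahler manifolds. Armstrong and Serfaty \cite[Theorem 1]{AS} proved $M_\beta\le C$ under the assumptions
\begin{equation}\label{AShyp}
\partial\Sigma\in C^{1,1},\qquad \Delta V\ge\alpha>0\ \text{near }\Sigma,\qquad \zeta\ge\alpha\min(\dist(\cdot,\Sigma)^2,1).
\end{equation}
They also obtained tail bounds and an expansion of $\mub$ inside $\Sigma$. See \cite{S} for the role of these estimates in the theory of Coulomb gases. Their proof uses interior balls and a reflection across the free boundary. However, the free boundary can be very singular even for smooth $V$ \cite{Sch}, and one may ask whether the logarithm is then really present.

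Here we remove all three assumptions in \eqref{AShyp}. We find exactly when $M_\beta$ is bounded, and we find its order of growth in the remaining cases.

\subsection{Assumptions and results}
Let $\tilde V=V$ if $d\ge3$ and $\tilde V=V-\log|x|$ if $d=2$. We only keep the smoothness and growth assumptions of \cite{AS}: for some $\beta_0>0$,
\begin{equation}\label{hyp}
V\in C^2(\R^d),\qquad \lim_{|x|\to\infty}\tilde V=+\infty,\qquad
\int_{|x|\ge1}e^{-\beta_0\tilde V}\bigl(1+\one_{d=2}|x|\log^2|x|\bigr)\,dx<\infty .
\end{equation}
Then $K$ is compact, $\zeta\in C^{1,1}_{\rm loc}$ and $\mui=c_d^{-1}\Delta V\,\one_K$; see \cite{Fr,C98,S}.

We call $x_0\in K$ \emph{singular} if $\liminf_{r\to0}r^{-d}\mui(B_r(x_0))=0$. At such a point $\zeta$ has a second order expansion with a nonnegative Hessian (Proposition \ref{thin}). The rank of this Hessian is the \emph{rank} of $x_0$. Set
\[
k:=\text{the least rank of a singular point},\qquad k:=\infty\ \text{ if there is none}.
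\]
Points of rank $0$ are the points of $K$ where $\Delta V$ vanishes. The others are the usual singular points of the free boundary, those of rank $j$ forming the stratum $\Sigma_{d-j}$ of \cite{FS}. Under \eqref{AShyp} we have $k=\infty$. Let
\[
\ell_k(\beta):=\begin{cases}0&\text{if }k\ge3,\\ \log\log\beta&\text{if }k=2,\\ (1-\frac k2)\log\beta&\text{if }k\le1.\end{cases}
\]

\begin{theo}\label{th1}
Assume \eqref{hyp}.

\textup{(i)} There is $C=C(V,d)$ such that, for all large $\beta$,
\begin{gather}
1/C\le M_\beta\le\ell_k(\beta)+C,\label{main}\\
e^{-M_\beta}e^{-\beta\zeta}\le\mub\le\|\mui\|_{L^\infty}e^{-\beta\zeta},\qquad
\|\nabla(h^{\mub}-h^{\mui})\|_{L^\infty}\le C\sqrt{M_\beta/\beta}.\label{main2}
\end{gather}

\textup{(ii)} At every singular point $x_0$ of rank at most $2$, $\mub(x_0)\to0$ as $\beta\to\infty$. In particular $M_\beta\to\infty$ if $k\le2$.

\textup{(iii)} If $k\le2$ and $\Delta V\in C^{0,\gamma}_{\rm loc}$ with $0<\gamma\le1$, then
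\[
\liminf_{\beta\to\infty}\frac{M_\beta}{\ell_k(\beta)}\ge\begin{cases}1/2&\text{if }k=2,\\ \gamma/(2+\gamma)&\text{if }k\le1.\end{cases}
\]

\textup{(iv)} For every $a>0$ and $k\in\{0,1\}$ there is $V$ satisfying \eqref{hyp}, with $\Delta V\in C^{0,\min(a,1)}_{\rm loc}$ and a single singular point, of rank $k$, such that $M_\beta/\ell_k(\beta)\to a/(2+a)$. For $k=1$ it satisfies \eqref{AShyp}, except that $\partial\Sigma$ fails to be $C^{1,1}$ at one point.
\end{theo}

Thus the bounds $M_\beta\le C$ and $\min_K\mub\ge1/C$ of \cite{AS} hold if and only if $k\ge3$. In the plane this means that there is no singular point. Whenever $\Delta V$ is locally H\"older continuous,
\[
\|h^{\mub}-c_\beta-h^{\mui}+c_\infty\|_{L^\infty}\asymp
\begin{cases}1/\beta&\text{if }k\ge3,\\ (\log\log\beta)/\beta&\text{if }k=2,\\ (\log\beta)/\beta&\text{if }k\le1.\end{cases}
\]
By (iv), the leading constants in (i) and (iii) are optimal for $k\le1$. For $k=d=2$ the proof gives $M_\beta\sim\log\log\beta$. For $k=2<d$ we do not determine whether the constant $1/2$ is optimal.

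Heuristically, near a singular point of rank $k$ the function $e^{-\beta\zeta}$ charges a tube of width $\beta^{-1/2}$ around a set of codimension $k$, where $\mui$ has almost no mass. The potential of this excess charge can be as large as $\beta^{-1}e^{\ell_k(\beta)}$, and $\mub$ must be lowered to compensate.

When $k=\infty$ we can identify $w_\beta$ up to $o(1)$. Let $U>0$ be the solution on $\R$ of $U'=\sqrt{2(U-1+e^{-U})}$, translated so that $\sqrt{2(U-1)}-t\to0$ as $t\to+\infty$. Then $U''=1-e^{-U}$, an equation used in physics for the edge of a trapped plasma \cite{DO}. The function $\Psi(t):=U(t)-\frac12t_+^2$ tends to $0$ at $-\infty$ and to $1$ at $+\infty$. Let $H$ be the continuous function which equals $\log(\Delta V/c_d)$ on $K$, is harmonic outside $K$, and satisfies $H(x)=H(\infty)+O(|x|^{1-d})$ at infinity. Let $s(x)$ be the signed distance to $\partial K$, positive outside $K$, and let $\bar x$ be any nearest point of $\partial K$.

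\begin{theo}\label{th2}
Assume \eqref{hyp} and $k=\infty$. As $\beta\to\infty$, uniformly in $x\in\R^d$,
\[
\mub(x)=(1+o(1))\exp\Bigl(-\beta\zeta(x)+H(x)-\Psi\bigl(\sqrt{\beta\Delta V(\bar x)}\,s(x)\bigr)\Bigr).
\]
In particular $\beta(c_\infty-c_\beta)\to1-H(\infty)$.
\end{theo}

The tail and bulk estimates of \cite{AS} also extend to singular droplets. Their bulk error $\exp(-c\log^2(\beta\delta^2))$ at depth $\delta$ becomes exponential. As in \cite{AS}, let $f_0=\Delta V/c_d$ and $f_{j+1}=f_0+(c_d\beta)^{-1}\Delta\log f_j$.

\begin{theo}\label{th3}
Assume \eqref{hyp} and $k\ge1$, and let $\beta$ be large.

\textup{(i)} If $\Delta V$ is locally Lipschitz, then $\int_{\Sigma^c}\mub(1+|\log\mub|)\le C\beta^{-1/2}$.

\textup{(ii)} Let $j,n\ge0$ be integers, $\gamma\in[0,1]$ and $V\in C^{2j+n+4,\gamma}_{\rm loc}$. If $x\in K$ and $\delta:=\dist(x,\partial K)\ge C\sqrt{M_\beta/\beta}$, then
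\[
\|\mub-f_j\|_{C^{n,\gamma}(B(x,\beta^{-1/2}))}\le C\beta^{\frac{n+\gamma}2}\bigl(e^{-c\sqrt\beta\,\delta}+\beta^{-j-1}\bigr),
\]
where $c,C>0$ depend on $V,d,j,n,\gamma$.
\end{theo}

Section \ref{s2} reduces upper and lower bounds on $M_\beta$ to linear inequalities. Section \ref{s3} describes the set where both $\zeta$ and $\mui$ are small, and Section \ref{s4} deduces Theorem \ref{th1}(i). The rest of Theorem \ref{th1} is proved in Section \ref{s5}, and Theorems \ref{th2} and \ref{th3} in Section \ref{s6}.

\section{The comparison principle and two criteria}\label{s2}
From now on $\beta$ is large, and $c,C>0$ are constants independent of $\beta$. We put $w=w_\beta$, $M=M_\beta$ and
\[
\ep=(c_d\beta)^{-1/2},\qquad f=\Delta V/c_d,\qquad u=\zeta/c_d,\qquad G=g/c_d .
\]
Then $\Delta u=f-\mui=f\one_{\{u>0\}}$ and
\begin{equation}\label{eqw}
-\ep^2\Delta w=\mub-\mui=e^{-w-u/\ep^2}-\mui .
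\end{equation}

Let $\|\sigma\|_*=\|\sigma\|_{L^\infty}+\int|\sigma|(1+\one_{d=2}\log_+|x|)$. By \cite[Lemmas 2.1, 2.2]{AS} and their proofs, $\mub$ exists, is continuous and positive, and $\|\mub\|_*<\infty$. By \eqref{hyp}, $\|e^{-\beta_0\zeta}\|_*<\infty$.

Let $\cP$ be the space of continuous functions $\phi$ that have a finite limit $\phi(\infty)$ at infinity and, if $d\ge3$, satisfy $\fint_{\partial B_R}\phi=\phi(\infty)+o(R^{2-d})$. If $\int\sigma=0$ and $\|\sigma\|_*<\infty$, then
\begin{equation}\label{neutral}
G*\sigma\in\cP,\qquad (G*\sigma)(\infty)=0,\qquad \|G*\sigma\|_{L^\infty}\le C\|\sigma\|_* .
\end{equation}
For $d\ge3$ this follows from Newton's theorem. For $d=2$, replace the kernel by $G(x-y)-G(x)$, which is bounded by $\log(1+|y|)$ when $|x|,|x-y|\ge1$, and use dominated convergence. In particular $w\in\cP$ and $w(\infty)=\beta(c_\infty-c_\beta)$.

\begin{lem}\label{comp}
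Let $\phi\in\cP$.

\textup{(a)} If $\phi$ is subharmonic in $\{\phi>0\}$, then $\phi\le0$ or $\phi$ is constant.

\textup{(b)} If $\phi$ is subharmonic in an open set $\Omega$ with nonempty compact complement, then $\sup_\Omega\phi\le\max_{\partial\Omega}\phi$.

\textup{(c)} If $-\ep^2\Delta\phi\ge e^{-\phi-u/\ep^2}-\mui$, then $w\le\phi$. The reverse inequality implies $w\ge\phi$.
\end{lem}
\begin{proof}
(a) If $d=2$, then $\phi_+$ is bounded and subharmonic, hence constant. Let $d\ge3$ and $\sup\phi>0$. If the supremum is attained, $\phi$ is constant by the strong maximum principle. Otherwise $\phi(\infty)-\phi$ is positive and superharmonic outside a ball. It is then at least $c|x|^{2-d}$ there, contradicting $\phi\in\cP$.

(b) With $b=\max_{\partial\Omega}\phi$, apply (a) to the function equal to $\phi-b$ in $\Omega$ and to $\min(\phi-b,0)$ elsewhere.

(c) We have $\Delta(w-\phi)>0$ in $\{w>\phi\}$, so $w-\phi$ is not a positive constant, and (a) applies. The other case is symmetric.
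\end{proof}

Taking $\phi=-\log\|\mui\|_{L^\infty}$ in (c) gives
\begin{equation}\label{wlow}
w\ge-\log\|\mui\|_{L^\infty},\qquad \ep^2|\Delta w|\le C.
\end{equation}
Together with the interpolation inequality $\|\nabla w\|_{L^\infty}^2\le C\|w\|_{L^\infty}\|\Delta w\|_{L^\infty}$, this proves \eqref{main2}.

Our barriers are built from the screened density $\theta:=(1-\ep^2\Delta)^{-1}\mui$. The kernel of $(1-\Delta)^{-1}$ has integral one, decays exponentially, and is at least $ce^{-2|x|}$. Hence $\theta\in\cP$ and, for all $x$ and $R$,
\begin{equation}\label{theta}
\ep^2\Delta\theta=\theta-\mui,\qquad c\,\ep^{-d}e^{-2R/\ep}\mui(B_R(x))\le\theta(x)\le\|\mui\|_{L^\infty}.
\end{equation}

\begin{lem}\label{upper}
Suppose that $N\ge1$, $\psi\in\cP$, $|\psi|\le N$ and $-\ep^2\Delta\psi\ge e^{-u/\ep^2}-N(\theta+\mui)$. Then $M\le\log N+C$.
\end{lem}
\begin{proof}
Let $\phi=\log(2N)+\frac12(\|\mui\|_{L^\infty}-\theta)+\frac{\psi+N}{2N}$. Then $\log(2N)\le\phi\le\log N+C$ and
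\[
-\ep^2\Delta\phi\ge\frac{\theta-\mui}2+\frac{e^{-u/\ep^2}}{2N}-\frac{\theta+\mui}2\ge e^{-\phi-u/\ep^2}-\mui .
\]
We conclude with Lemma \ref{comp}(c) and \eqref{wlow}.
\end{proof}

\begin{lem}\label{lower}
For every compactly supported Lipschitz function $\chi$,
\[
\int\chi^2e^{-u/\ep^2}\le(1+2M)e^M\Bigl(\int\chi^2\,d\mui+\ep^2\int|\nabla\chi|^2\Bigr).
\]
\end{lem}
\begin{proof}
Let $v=w+M+1$, so that $1\le v\le1+2M$. Test \eqref{eqw} against $\chi^2/v$ and use $\nabla v\cdot\nabla(\chi^2/v)\le|\nabla\chi|^2$.
\end{proof}

\section{Study of the singular set}\label{s3}
Write $u_{x,r}(y)=r^{-2}u(x+ry)$. Since $0\le u\in C^{1,1}_{\rm loc}$, the function $\sqrt u$ is locally Lipschitz. If $x_j\to x_0$, $r_j\to0$ and $u(x_j)=O(r_j^2)$, a subsequence of $u_{x_j,r_j}$ converges in $C^1_{\rm loc}$ to some $Z\ge0$ with bounded Hessian. As $\Delta Z=0$ a.e.\ in $\{Z=0\}$, we get
\begin{equation}\label{blow}
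\Delta Z=f(x_0)\one_{\{Z>0\}},\qquad \mui(x_j+r_j\,\cdot)\overset{*}{\rightharpoonup}f(x_0)\one_{\{Z=0\}} .
\end{equation}
We use two classical facts \cite{C98,PSU}.
\begin{itemize}
\item[(O1)] If $Z\ge0$ has bounded Hessian and $\Delta Z=b\one_{\{Z>0\}}$ in $\R^d$ with $b>0$, then $Z$ is convex, and $\{Z=0\}$ has density $0$, $1/2$ or $1$ at each of its points.
\item[(O2)] If $f>0$ on $K$, then $\sup_{B_r(x)}u\ge cr^2$ for small $r$ and for $x\in\overline{\{u>0\}}$ near $K$.
\end{itemize}

Expansions at singular points go back to Caffarelli \cite{C98} and Monneau \cite{Mo}. We need a version with moving centers and with $V$ only $C^2$. Step 1 below follows Caffarelli's alternative (see also \cite{Bl}), and Step 2 is a variant of Monneau's monotonicity formula.

\begin{prop}\label{thin}
Suppose that $x_j\to x_0$, $t_j\to0$, $u(x_j)=o(t_j^2)$ and $\mui(B_{t_j}(x_j))=o(t_j^d)$. Then $x_0$ is singular, and there is a matrix $A=A(x_0)\ge0$ of trace $f(x_0)$ such that, with $p(y)=\frac12y\cdot Ay$, we have in $C^1_{\rm loc}$
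\[
u_{x_0,r}\to p\ \text{ as }r\to0,\qquad u_{x_j,s_j}\to p\ \text{ whenever }t_j\le s_j\to0 .
\]
\end{prop}
\begin{proof}
If $f(x_0)\le0$, every limit $Z$ is nonnegative, superharmonic and zero at the origin, hence $Z\equiv0$. Since $\mui\ge0$, \eqref{blow} forces $f(x_0)=0$, and the statement holds with $A=0$. We now assume $f(x_0)>0$.

\emph{Step 1. The density stays small.} Let $D_j(s)=\mui(B_s(x_j))/(f(x_0)|B_s|)$. We claim that $D_j(s_j)\to0$ whenever $t_j\le s_j\to0$. If not, there is $\delta\in(0,\frac12)$ such that, along a subsequence, the first $\rho_j\ge t_j$ with $D_j(\rho_j)=\delta$ tends to $0$. Let $Z$ be a limit of $u_{x_j,\rho_j}$ and let $D(s)=|\{Z=0\}\cap B_s|/|B_s|$. Then $D(1)=\delta$, and $D$ is nonincreasing because $\{Z=0\}$ is convex and contains $0$.

For $s\le1$ we have $D_j(s\rho_j)\le\delta$ if $s\rho_j\ge t_j$, and $D_j(s\rho_j)\le s^{-d}D_j(t_j)$ otherwise. So $D\equiv\delta$ on $(0,1]$, which contradicts (O1) and proves the claim.

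Apply the claim to $Rs_j$ for each $R\ge1$. Every limit of $u_{x_j,s_j}$ then has constant Laplacian and bounded Hessian, so it is a nonnegative quadratic form.

\emph{Step 2. The Hessian does not drift.} Recall that $D^2G(s\omega)=(d\,\omega\otimes\omega-I)/(d|B_s|)$ for $|\omega|=1$. Set
\[
T_j(s)=c_d^{-1}D^2V(x_j)+\int_{|y|>s}D^2G(y)\,\mui(x_j+y)\,dy,
\]
a matrix of trace $f(x_j)$. By Newton's theorem,
\begin{equation}\label{newton}
\fint_{B_s(x_j)}D^2u=T_j(s)-\frac{\mui(B_s(x_j))}{d|B_s|}I+c_d^{-1}\fint_{B_s(x_j)}\bigl(D^2V-D^2V(x_j)\bigr).
\end{equation}
So $T_j(s)$ is uniformly bounded for $s\le1$. Fix $t_j\le s_j\to0$. Since Step 1 applies to every intermediate sequence of scales, \eqref{newton} gives
\[
\tau_j:=\sup_{t_j\le s\le s_j}\ \sup_{|\omega|=1}|2u_{x_j,s}(\omega)-\omega\cdot T_j(s)\omega|\to0 .
\]
For $s\in[t_j,s_j]$ we therefore have $\omega\cdot T_j(s)\omega\ge-\tau_j$ for all unit $\omega$, and $\omega\cdot T_j(s)\omega\le\tau_j$ if $x_j+s\omega\in K$. Moreover, for a.e.\ $s$,
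\[
sT_j'(s)=\fint_{S^{d-1}}(I-d\,\omega\otimes\omega)\,\mui(x_j+s\omega)\,d\omega .
\]
Let $m_j(s)=\fint_{S^{d-1}}\mui(x_j+s\omega)\,d\omega$. In the Hilbert--Schmidt norm we obtain
\[
s\frac d{ds}|T_j(s)|^2\ge2(f(x_j)-d\tau_j)m_j(s),\qquad s\frac d{ds}|T_j(s)-T_j(s_j)|^2\ge-4d\tau_jm_j(s).
\]
The first inequality gives $\int_{t_j}^{s_j}m_j(s)\,ds/s\le C$. The second then gives $|T_j(t_j)-T_j(s_j)|^2\le C\tau_j\to0$.

\emph{Step 3. Conclusion.} Pass to a subsequence with $T_j(t_j)\to A$. By Steps 1 and 2, $u_{x_j,s_j}\to p$ whenever $t_j\le s_j\to0$, also along further subsequences. Given $r_n\to0$, choose $j_n\uparrow\infty$ with $t_{j_n}+|x_{j_n}-x_0|\le r_n/n$. Then $u_{x_0,r_n}$ is a translate of $u_{x_{j_n},r_n}$ by a vector tending to $0$, so it converges to $p$. Hence $A$ does not depend on the subsequence, and $x_0$ is singular by \eqref{blow}.
\end{proof}

For $\eta,r>0$ define
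\[
S_r^\eta=\{x:\ u(x)\le r^2,\ \mui(B_{r/\eta}(x))\le r^d\}.
\]
These sets shrink as $\eta$ decreases.

\begin{lem}\label{cover}
There are $\eta,r_0\in(0,1)$ such that $S_r:=S^\eta_r$ has the following property for $r\le r_0$. If $k=\infty$, it is empty. Otherwise $|S_r\cap B_s(z)|\le Cr^ks^{d-k}$ for all $z\in\R^d$ and $s\ge r$.
\end{lem}
\begin{proof}
Fix $x_0\in K$. We claim that there is $\eta=\eta(x_0)>0$ such that, for $r\le\eta^2$:
\begin{itemize}
\item if $x_0$ is not singular, then $S_r^\eta\cap B_\eta(x_0)=\emptyset$;
\item if $x_0$ is singular and $\pi$ is the orthogonal projection onto $\ker A(x_0)$, then $|\pi(x-y)|\ge\frac12|x-y|$ for all $x,y\in S_r^\eta\cap B_\eta(x_0)$ with $|x-y|\ge r/\eta$.
\end{itemize}
Otherwise there are counterexamples with $\eta_j\to0$, and Proposition \ref{thin} applies with $t_j=r_j/\eta_j$. In the first case it says that $x_0$ is singular. In the second, take $s_j=|x_j-y_j|$. Since $u(y_j)\le\eta_j^2s_j^2$, any limit $e$ of $(y_j-x_j)/s_j$ lies in $\ker A(x_0)$, while $|e|=1$ and $|\pi e|\le\frac12$. Both cases are absurd.

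Cover $K$ by finitely many balls $B_{\eta(x_i)}(x_i)$ and let $\eta=\min_i\eta(x_i)$. Choose $r_0\le\eta^2$ so that these balls cover $\{u\le r_0^2\}$. Only balls centered at singular points meet $S_r$. In such a ball, a maximal $r/\eta$-separated subset of $S_r\cap B_s(z)$ projects injectively onto an $r/(2\eta)$-separated subset of a ball of radius $s$ and dimension at most $d-k$. It thus has at most $C(s/r)^{d-k}$ points.
\end{proof}

\section{Barrier argument and upper bound on $M_\beta$}\label{s4}
\begin{proof}[Proof of Theorem \ref{th1}(i)]
It remains to prove \eqref{main}.

\emph{Step 1. The part of $e^{-u/\ep^2}$ that is not screened.} Define
\[
\sigma=\sum_{1\le n\le r_0/\ep}e^{-(n-1)^2}\one_{S_{n\ep}}+\sigma_\infty,\qquad \sigma_\infty=e^{-u/\ep^2}\one_{\{u\ge r_0^2/4\}} .
\]
Note that $\|\sigma_\infty\|_*\le Ce^{-c\beta}$. We claim that
\begin{equation}\label{split}
e^{-u/\ep^2}\le C_0\theta+\sigma
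\end{equation}
for a constant $C_0$. Indeed, if $u(x)<r_0^2/4$, choose $n\le r_0/\ep$ with $(n-1)\ep\le\sqrt{u(x)}<n\ep$. Either $x\in S_{n\ep}$, or $\mui(B_{n\ep/\eta}(x))>\ep^d$. In the latter case \eqref{theta} gives $\theta(x)\ge ce^{-2n/\eta}\ge c'e^{-(n-1)^2}$.

\emph{Step 2. Its potential.} Let $m=\int\sigma\le C$ and
\begin{equation}\label{psi}
\psi=\ep^{-2}G*(\sigma-m\mui)\in\cP .
\end{equation}
By \eqref{split}, $-\ep^2\Delta\psi\ge e^{-u/\ep^2}-C(\theta+\mui)$. By \eqref{neutral}, $\sigma_\infty$ contributes $O(e^{-c\beta})$ to $\psi$, and this is the only contribution if $k=\infty$.

For $k<\infty$ put $\Lambda(r)=1+\int_1^{1/r}t^{1-k}dt$. The function $G*(\one_{S_r}-|S_r|\mui)$ is harmonic outside a fixed ball and vanishes at infinity, so it suffices to bound it in that ball. By Lemma \ref{cover}, its modulus there is at most
\[
C|S_r|+C\sup_z\int_0^1|S_r\cap B_s(z)|\,s^{1-d}ds\le Cr^k+Cr^2+Cr^k\int_r^1s^{1-k}ds\le Cr^2\Lambda(r).
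\]
Since $\Lambda$ is nonincreasing,
\[
|\psi|\le C+C\sum_{n\ge1}n^2e^{-(n-1)^2}\Lambda(\ep)\le Ce^{\ell_k(\beta)}.
\]
Lemma \ref{upper} now gives $M\le\ell_k(\beta)+C$.

\emph{Step 3. The bound $M\ge1/C$.} For $k\le2$ it follows from part (ii), proved below. Let $k\ge3$, so that $f>0$ on $K$. If $M\to0$ along a sequence, rescale \eqref{eqw} by $\ep$ around some $x_0\in\partial K$. In the limit $e^{-Z}=f(x_0)\one_{\{Z=0\}}$, so $Z\equiv0$, contradicting (O2).
\end{proof}

\section{Lower bounds on $M_\beta$ and optimality}\label{s5}
In the first three subsections the origin is a singular point of rank at most $2$. We write $p(x)=\frac12x\cdot A(0)x$ and $v=u-p$, so that
\begin{equation}\label{v}
|v|+|x||\nabla v|=o(|x|^2),\qquad -\Delta v=\mui+f(0)-f .
\end{equation}
We denote by $X_t$ a standard Brownian motion in $\R^d$.

\subsection{The density vanishes}
\begin{proof}[Proof of Theorem \ref{th1}(ii)]
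Suppose that $w(0)\le C$ along a sequence $\beta\to\infty$. By \eqref{wlow} and Harnack's inequality, the functions $w(\ep\,\cdot)$ are locally uniformly bounded. A subsequence converges in $C^1_{\rm loc}$ to a function $W$ which is bounded below and solves $-\Delta W=e^{-W-p}$. The process
\[
W(X_t)+\frac12\int_0^te^{-W(X_s)-p(X_s)}ds
\]
is a continuous local martingale bounded below, so its paths are almost surely bounded. Both terms are then bounded, and hence $\int_0^\infty e^{-p(X_s)}ds<\infty$ almost surely. But $p$ depends on at most two coordinates, and planar Brownian motion spends an infinite time in the unit disk. This contradiction shows that $\mub(0)=e^{-w(0)}\to0$.
\end{proof}

To prove part (iii) we may assume $\gamma<1$, since the claimed bound is continuous in $\gamma$.

\subsection{Ranks zero and one}
Let $k\le1$ and $a>0$, and define
\begin{equation}\label{rho}
\rho=\ep^{2/(2+a)},\qquad N=(\rho/\ep)^{2-k},\qquad\text{so that}\quad\log N=\frac a{2+a}\,\ell_k(\beta)+O(1).
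\end{equation}
Suppose that
\begin{equation}\label{two}
\mui(B_{3\rho})\le C\rho^{d+a}=C\ep^2\rho^{d-2},\qquad \int_{B_{2\rho}}e^{-u/\ep^2}\ge c\,\ep^k\rho^{d-k}.
\end{equation}
Lemma \ref{lower}, with a cutoff between $B_{2\rho}$ and $B_{3\rho}$, then gives
\begin{equation}\label{lowN}
(1+2M)e^M\ge cN .
\end{equation}
It therefore suffices to check \eqref{two} with $a=\gamma$, at a point of rank $k$.

If the rank is zero, then $f(0)=0$ and $\mui+|\Delta u|\le C|x|^\gamma$ near $0$. Harnack's inequality gives $u\le C\rho^{2+\gamma}=C\ep^2$ in $B_{2\rho}$, and \eqref{two} follows.

If the rank is one, write $x=(x',x_d)$ with $p=\frac12f(0)x_d^2$. For constant $f$, decay estimates at such points follow from \cite{FS} and the frequency gap of \cite{FrS}. The next lemma treats H\"older $f$ directly. As in \cite{FrS}, we integrate against a harmonic function whose value and normal derivative on the hyperplane have the same sign.

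\begin{lem}\label{rank1}
For small $\rho$, we have $\mui(B_\rho)+\rho^{-1}\int_{|x'|<\rho}u(x',0)\,dx'\le C\rho^{d+\gamma}$.
\end{lem}
\begin{proof}
\emph{Step 1. A test function.} Let $F(z)=z^3/(z+i)$ and
\[
P(y)=\fint_{S^{d-2}}\operatorname{Re}F(y'\cdot e+i|y_d|)\,de .
\]
This function is even in $y_d$ and harmonic for $y_d\ne0$, where $|D^nP|\le C|y|^{3-n}/(1+|y|)$ for $n\le2$. For real $t$,
\[
\operatorname{Re}F(t)=\frac{t^4}{1+t^2},\qquad \operatorname{Re}(iF'(t))=\frac{t^4+3t^2}{(1+t^2)^2}.
\]
Hence $P(y',0)\ge c|y'|^4/(1+|y'|^2)$ and $\partial_dP(y',0^+)\ge c|y'|^2/(1+|y'|^2)$.

Let $\mathcal C=\{|y_d|\le\kappa|y'|\}$ with $\kappa$ small. In $\mathcal C$, the bound on $D^2P$ shows that $P$ increases with $|y_d|$ when $|y'|\le1$. The bound on $\nabla P$ shows that $P\ge c|y|^2$ when $|y'|\ge\frac12$. The Kelvin transform $\Gamma(x)=|x|^{2-d}P(x/|x|^2)$ is therefore harmonic for $x_d\neq0$ and satisfies
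\begin{gather*}
|\Gamma|+|x||\nabla\Gamma|\le\frac{C}{|x|^d(1+|x|)},\\
\Gamma\ge c\one_{B_1}\ \text{ in }\mathcal C,\qquad \partial_d\Gamma(x',0^+)\ge c\one_{\{|x'|<1\}} .
\end{gather*}

\emph{Step 2. Green's formula.} Fix $r_1$ with $K\cap B_{r_1}\subset\mathcal C$ and let $\Gamma_\rho=\Gamma(\cdot/\rho)$. Apply Green's formula to $v$ and $\Gamma_\rho$ in both halves of $B_{r_1}\setminus B_\delta$. The terms on $\partial B_\delta$ tend to $0$ with $\delta$ by \eqref{v}, and those on $\partial B_{r_1}$ are $O(\rho^{d+1})$. Since $v=u$ on $\{x_d=0\}$, we get
\[
\int_{B_{r_1}}\Gamma_\rho\,d\mui+2\int_{|x'|<r_1}u(x',0)\,\partial_d\Gamma_\rho(x',0^+)\,dx'\le C\rho^{d+1}+C\int_{B_{r_1}}|\Gamma_\rho||x|^\gamma\le C\rho^{d+\gamma}.
\]
The lower bounds of Step 1 conclude the proof.
\end{proof}

With $\rho^{2+\gamma}=\ep^2$, the lemma shows that $u(x',0)\le C\ep^2$ on at least half of $\{|x'|<\rho\}$. As $\sqrt u$ is Lipschitz, $u(x',x_d)\le C\ep^2$ for these $x'$ and $|x_d|\le\ep$. This gives \eqref{two}, and proves part (iii) for $k\le1$.

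\subsection{Rank two}
If $d=2$, then $K\cap B_r=\{0\}$ for a fixed small $r$. Lemma \ref{lower} with $\chi=\min\bigl(1,\log_+(r/|x|)/\log(r/\ep)\bigr)$ gives $(1+2M)e^M\ge c\log\beta$, and we are done.

Let $d\ge3$, and write $x=(x',x'')\in\R^2\times\R^{d-2}$ with $p\asymp|x'|^2$. At such points $v/|x|^2$ need not decay like a power \cite{FS}. The logarithmic rate of \cite{CSV} is not enough for our purpose, and we use the following one.

\begin{lem}\label{rank2}
For small $r$, we have $r^{-2}\sup_{B_r}|v|+r^{-d}\mui(B_r)\le\exp(-c\sqrt{\log(1/r)})$.
\end{lem}
\begin{proof}
\emph{Step 1. A representation of $v$.} Fix $r_1$ so that $|y'|^2\le|y|^2/d$ on $K\cap B_{r_1}$, and let $\nu=\mui\one_{B_{r_1}}$. On the support of $\nu$ we have $\Delta_{y''}G(y)\ge c|y|^{-d}$. Taking a partial trace in \eqref{newton}, centered at $0$, shows that $\int|y|^{-d}d\nu<\infty$. Hence
\[
J(r):=r^\gamma+\int\min(1,r/|y|)\,|y|^{-d}d\nu(y)
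\]
tends to $0$ with $r$. It is $C^1$ for $r>0$, with $rJ'(r)=\gamma r^\gamma+r\int_{|y|>r}|y|^{-d-1}d\nu$.

Let $R(x,y)=G(y-x)-G(y)+x\cdot\nabla G(y)-\frac12x\cdot D^2G(y)x$. For $|x|\le r$,
\begin{equation}\label{R}
|R(x,y)|\le\begin{cases}Cr^3|y|^{-d-1}&\text{if }|y|\ge2r,\\ G(y-x)+Cr^2|y|^{-d}&\text{if }|y|\le2r.\end{cases}
\end{equation}
Put $v_1=\int R(\cdot,y)\,d\nu(y)$ and $v_2=\int_{B_{r_1}}R(\cdot,y)(f(0)-f(y))\,dy$. By \eqref{R}, $\fint_{B_r}|v_1|\le Cr^2J(r)$ and $|v_2|\le C|x|^{2+\gamma}$. By \eqref{v}, $v-v_1-v_2$ is harmonic in $B_{r_1}$, and its modulus has mean $o(r^2)$ on $B_r$. So it is $O(|x|^3)$, and
\begin{equation}\label{rep}
v=v_1+O(|x|^{2+\gamma}),\qquad r^{-2}\fint_{B_r}|v|+r^{-d}\mui(B_r)\le CJ(r).
\end{equation}

\emph{Step 2. Averaging over a thin tube.} For small $\tau>0$ let
\[
Q=\{|x'|\le\tau r,\ 2r\le|x''|\le3r\}\subset B_{4r}.
\]
Let $y\in\operatorname{supp}\nu$ with $0<|y|\le r$. Then $G(y-x)\le G(y)$ for $x\in Q$, and the linear term of $R$ has mean zero on $Q$. By symmetry and harmonicity of $G$, we have $\fint_Qx\cdot D^2G(y)x\,dx=r^2(b_1-b_2\tau^2)\Delta_{y''}G(y)$ with dimensional constants $b_1,b_2>0$. Therefore
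\[
\fint_QR(x,y)\,dx\le-cr^2|y|^{-d}.
\]
Next, $|Q\cap B_s(y)|/|Q|\le C\min(\tau^{-2}(s/r)^d,(s/r)^{d-2},1)$ for all $y$ and $s$, which gives $\fint_QG(y-x)\,dx\le Cr^{2-d}\log(1/\tau)$. With \eqref{R}, we get for $|y|>r$
\[
\fint_QR(x,y)\,dx\le C\log(1/\tau)\,r^3|y|^{-d-1}.
\]
Finally $v\ge-p\ge-C\tau^2r^2$ on $Q$. Averaging \eqref{rep} over $Q$ yields
\[
\int_{B_r}|y|^{-d}d\nu\le C\tau^2+C\log(1/\tau)\,rJ'(r).
\]
The same bound holds for $J(r)$, since $J(r)\le\int_{B_r}|y|^{-d}d\nu+rJ'(r)/\gamma$.

\emph{Step 3. Conclusion.} For small $r$ choose $\tau=J(r)$ and absorb the term $C\tau^2$. This gives $-r\frac d{dr}\log^2(1/J)\ge c$, hence $J(r)\le\exp(-c\sqrt{\log(1/r)})$ for small $r$. Since $|\nabla v|\le Cr$ in $B_{2r}$, \eqref{rep} implies $\sup_{B_r}|v|\le Cr^2J(2r)^{1/(d+1)}$. The lemma follows.
\end{proof}

Let $L=\exp(c_1\sqrt{\log(1/\ep)})$ and $r=L\ep$. If $c_1$ is small, the lemma gives $|v|\le\ep^2$ in $B_{2r}$ and $\mui(B_{2r})\le\ep^2r^{d-2}/L$. Take
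\[
\chi(x)=\min\Bigl(1,\frac{\log_+(r/|x'|)}{\log L}\Bigr)\Bigl(1-\frac{|x''|}r\Bigr)_+ .
\]
Then $\int|\nabla\chi|^2\le Cr^{d-2}/\log L$. Also $\int\chi^2e^{-u/\ep^2}\ge c\ep^2r^{d-2}$, by restricting to $|x'|\le\ep$. Lemma \ref{lower} gives $(1+2M)e^M\ge c\log L\ge c'\sqrt{\log\beta}$. This completes the proof of Theorem \ref{th1}(iii).

\subsection{Examples}
\begin{proof}[Proof of Theorem \ref{th1}(iv)]
\emph{Step 1. Construction.} For $k=0$ take $V=|x|^{2+a}$. Then $K$ is a ball centered at $0$, and $\mui=c|x|^a\one_K$.

For $k=1$ let $\varphi=|x_d|-|x|^{1+a}$ and $u_0=\frac12\varphi_+^2+\frac12(|x|-2)_+^2\in C^{1,1}$. The set $K_0=\{u_0=0\}$ is $\overline B_2$ minus two convex holes touching at the origin. In the holes,
\[
\Delta u_0=1-(1+a)(d+1+a)|x_d||x|^{a-1}+(1+a)(d+2a)|x|^{2a}.
\]
On their boundary this equals $|\nabla\varphi|^2$, which is positive because $x\cdot\nabla\varphi=-a|x|^{1+a}$ there and $|\nabla\varphi|=1$ at the origin. So $\Delta u_0|_{K_0^c}$ extends to a function $q\in C^{0,\min(a,1)}_{\rm loc}(\R^d)$ which is positive on $K_0$.

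Choose $\lambda$ so that $\mu=\lambda q\one_{K_0}$ has mass one, and set $V=c_d\lambda u_0-h^\mu$. Then $\Delta V=c_d\lambda q$, so $V\in C^2$, and $V$ grows quadratically. By the characterization of the equilibrium measure, $\mui=\mu$, $u=\lambda u_0$ and $K=\Sigma=K_0$. The boundary of $K$ is smooth away from $0$. Near $0$ we have $K=\{|x_d|\le b(|x'|)\}$, with $b$ increasing and $b(t)\sim t^{1+a}$.

In both cases $0$ is the only singular point, its rank is $k$, and $\mui(B_r)\asymp r^{d+a}$ for small $r$. Moreover $u\ge c\dist(\cdot,K)^2$; in the holes this follows from the concavity of $\varphi$. With $\rho,N$ as in \eqref{rho}, the bounds \eqref{two} hold, and so does \eqref{lowN}.

\emph{Step 2. The matching upper bound.} Note that $N^{-1}=\rho^a$ if $k=0$, and $N^{-1}=\rho^{1+a}/\ep$ if $k=1$. By the description of $K$,
\[
\mui(B_\ep(y))\ge c\,\ep^d/N\qquad\text{for }y\in K,\ |y|\ge\rho/2 .
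\]
If $|x|\ge\rho$ and $\delta=\dist(x,K)$, there is such a $y$ with $|x-y|\le3\delta$. Hence \eqref{theta} gives $N\theta(x)\ge ce^{-6\delta/\ep}\ge c'e^{-u(x)/\ep^2}$.

Let $\sigma=e^{-u/\ep^2}\one_{B_\rho}$ and $\sigma'=m\mui\one_{B_\rho}$, with $m$ chosen so that the two masses agree. Both $\sigma$ and $N\mui\one_{B_\rho}$ give mass at most $C\ep^ks^{d-k}$ to every ball of radius $s$. For $k=1$ this uses $u\ge c(|x_d|-\ep)_+^2$ in $B_\rho$. In particular $m\le C\ep^k\rho^{-k-a}=CN$.

The function $\psi=\ep^{-2}G*(\sigma-\sigma')$ therefore satisfies $-\ep^2\Delta\psi\ge e^{-u/\ep^2}-CN(\theta+\mui)$. In $B_\rho$, subtracting from $G$ its value on $\partial B_{2\rho}$, we get
\[
|\psi|\le C\ep^{k-2}\int_0^{2\rho}s^{1-k}ds\le CN .
\]
The same bound holds outside $B_\rho$ by the maximum principle. Lemma \ref{upper} gives $M\le\log N+C$, and with \eqref{lowN} we conclude that $M\sim\log N$.
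\end{proof}

\section{Boundary layer and iterative approximation}\label{s6}
\begin{proof}[Proof of Theorem \ref{th2}]
Since $k=\infty$, we have $f>0$ on $K$ and $M\le C$. By Proposition \ref{thin}, $\mui(B_r(x))\ge cr^d$ for $x\in K$ and small $r$. So $K^c$ is regular for the Dirichlet problem, and $H\in\cP$ is well defined. (For $d\ge3$, the term in $|x|^{2-d}$ is removed by adding a multiple of one minus the capacitary potential.) We must show that
\[
E:=w+H-\Psi\bigl(\sqrt{f(\bar x)}\,s/\ep\bigr)\to0\quad\text{uniformly}.
\]

\emph{Step 1. Blow-ups are half-space solutions.} Let $x_j\in\partial K$, $x_j\to x_0$, $\ep_j\to0$ and $u_{x_j,\ep_j}\to Z$. By (O2), $0$ lies on the boundary of the convex set $\{Z=0\}$. The density ratio of this set in $B_R$ is nonincreasing in $R$ and belongs to $[c,\frac12]$. Call $\delta$ its limit as $R\to\infty$.

Any limit of $R^{-2}Z(R\,\cdot)$ solves the same equation and has density ratio identically $\delta$. So $\delta=\frac12$ by (O1). Therefore $\{Z=0\}$ is a half-space $\{y\cdot e\le0\}$, and $Z=\frac12f(x_0)(y\cdot e)_+^2$ by unique continuation. By (O2) again, $s(x_j+\ep_jy)/\ep_j\to y\cdot e$ locally uniformly.

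\emph{Step 2. The droplet and the layer.} By \eqref{wlow}, a subsequence of $w(x_j+\ep_j\,\cdot)$ converges in $C^1_{\rm loc}$ to a bounded solution of
\[
-\Delta W=e^{-W-Z}-f(x_0)\one_{\{Z=0\}} .
\]
This equation has at most one bounded solution. Indeed, the difference $D$ of two of them solves $\Delta D=qD$ with $q\ge ce^{-Z}$. Then $D(X_t)\exp(-\frac12\int_0^tq(X_s)ds)$ is a bounded martingale. It tends to $0$, because $X$ spends an infinite time in any half-space, and so $D=0$. Thus
\[
W(y)=\Psi\bigl(\sqrt{f(x_0)}\,y\cdot e\bigr)-\log f(x_0).
\]
If instead $x_j\in K$ and $s(x_j)/\ep_j\to-\infty$, the same argument with $Z=0$ gives $W=-\log f(x_0)$. Consequently $E\to0$ uniformly on $\{s\le L\ep\}$ for each fixed $L$.

\emph{Step 3. The exterior.} Let $\Omega=\{s>L\ep\}$, and denote by $\delta_L$ any quantity independent of $\beta$ which tends to $0$ as $L\to\infty$. On $\overline\Omega$ we have $|\Psi(\sqrt{f(\bar x)}\,s/\ep)-1|\le\delta_L$, and $\theta\le\delta_L$ by the integrability of its kernel. By Step 2, the function $\phi=w+H-1\in\cP$ satisfies $|\phi|\le\delta_L+o(1)$ on $\partial\Omega$.

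In $\Omega$, $\phi$ is superharmonic. With $\psi$ from \eqref{psi}, the function $\phi+\|\mui\|_{L^\infty}(C_0\theta-\psi)$ is subharmonic there, by \eqref{main2} and \eqref{split}. Also $|\psi|\le Ce^{-c\beta}$, since $k=\infty$. Lemma \ref{comp}(b) gives $|\phi|\le\delta_L+o(1)$ in $\Omega$, and the same for $|E|$. We conclude by letting $\beta\to\infty$ and then $L\to\infty$. The last assertion is the value at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
(i) We recall the argument of \cite{C81} giving $|\{0<u<r^2\}|\le Cr$ for small $r$. In $\{u>0\}$ we have $\Delta\partial_iu=\partial_if$. Test this against $\chi\operatorname{sign}(\partial_iu)\min((|\partial_iu|-\delta)_+,t)$, where $\chi$ is a cutoff equal to $1$ near $K$. Letting $\delta\to0$ and summing over $i$ gives $\int_{\{|\nabla u|<t\}}\chi|D^2u|^2\le Ct$. The claim follows, since $|\nabla u|\le C\sqrt u$ and $\Delta u\ge c$ in $\{0<u<r^2\}$.

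By \eqref{main2}, $\mub(1+|\log\mub|)\le Ce^{-\beta\zeta/2}$. Since $|K\setminus\Sigma|=0$, integrating over the level sets of $u$ and using \eqref{hyp} proves (i).

(ii) Let $b=\min(1,\min_Kf)$ and $y\in B_{\delta/2}(x)$. The function
\[
\log(2/b)+\frac{b\,|\cdot-y|^2}{4d\ep^2}
\]
is a supersolution of \eqref{eqw} in $B_{\delta/2}(y)\subset K$. It exceeds $M$ on the boundary of this ball when $\delta\ge C\ep\sqrt M$. Hence $w(y)\le\log(2/b)$, and $|w|\le C$ in $B_{\delta/2}(x)$.

As in \cite{AS}, the identity $f_{i+1}-f_i=\ep^2\Delta\log(f_i/f_{i-1})$ gives by induction that $f_j\ge c$ and $\|f_{j+1}-f_j\|_{C^{n,\gamma}}\le C\beta^{-j-1}$ near $K$. In $B_{\delta/2}(x)$, the bounded function $D=w+\log f_j$ solves
\[
-\ep^2\Delta D+qD=f_j-f_{j+1},\qquad q=f_j\,\frac{1-e^{-D}}D\ge c_2^2,
\]
for a constant $c_2>0$. Comparing $\pm D$ with
\[
C\beta^{-j-1}+Ce^{-c_2\delta/(2\sqrt d\,\ep)}\sum_{i=1}^d\cosh\bigl(c_2(y_i-x_i)/\ep\bigr)
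\]
gives $|D|\le C(e^{-c\delta/\ep}+\beta^{-j-1})$ in $B(x,2\beta^{-1/2})$. After rescaling by $\beta^{-1/2}$, interior elliptic estimates give the same bound for $D$ in $C^{n,\gamma}(B_1)$. Since $\mub-f_j=f_j(e^{-D}-1)$, scaling back proves (ii).
\end{proof}

\end{document}
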